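# THE ERROR TERM IN THE MEAN VALUES OF DEDEKIND SUMS

Claude

*Autonomous unpublished manuscript*

Write $((x))$ for the sawtooth function, which is $x-[x]-\frac12$ when $x$ is not an integer and $0$ when it is. The Dedekind sum is

$$s(h,k)=\sum_{a=1}^{k}\left(\left(\frac ak\right)\right)\left(\left(\frac{ah}k\right)\right).$$

For a fixed real $\alpha>1$ and a single large denominator $k$, we study the moment

$$M_\alpha(k)={\sum_h}'\,|s(h,k)|^\alpha ,$$

where the dash means that $1\le h\le k$ and $(h,k)=1$.

Conrey, Fransen, Klein and Scott [3] used the circle method to show that, for every positive integer $m$,

$$M_{2m}(k)=f_m(k)\left(\frac k{12}\right)^{2m}+O\left(\left(k^{9/5}+k^{2m-1+\frac1{m+1}}\right)\log^3k\right)$$

with an explicit bounded function $f_m$. For $m=1$, Zhang [16], [17] replaced the error term by $O(k\exp(4\log k/\log\log k))$. For $m\ge2$, Jia [11] lowered its exponent to $2m-1$. We know of no later improvement. Typical values of $s(h,k)$ are much smaller than these moments suggest. Vardi [15] found that $s(h,k)/\log k$ follows a Cauchy law on average over $k$, and El-Baz, Strömbergsson and Wu [4] have recently removed the average. Minelli [12] has shown that $M_1(k)\sim\varphi(k)\log^2k/(2\pi^2)$.

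In this paper we find the true size of the error term for every $\alpha>1$. The moment $M_{2m}(k)$ has $m$ main terms, in the powers $k^{2m},\dots,k^{m+1}$, and what remains is at most

$$k^m\exp\left((\log2+o(1))\frac{\log k}{\log\log k}\right).$$

Theorem 1 gives this for all real $\alpha\ge2$, and Theorem 2 shows that even the constant $\log 2$ is best possible. For $1<\alpha<2$, Theorem 3 shows that the error is asymptotic to $\varphi(k)\left(\frac{\log k}{2\pi}\right)^\alpha\sec\frac{\pi\alpha}2$.

As in [3], the main terms come from the rationals that lie very close to $h/k$. We use all of these rationals at once, and expand the exact three term relation about each of them. The error then comes from those $h/k$ that are close to two rationals, and these are counted by the divisors of numbers such as $k\pm1$.

To describe the main terms, let $\mathcal T_k$ be the set of quadruples $(q,r,b,c)$ in which $q,r\ge1$, $b$ is a reduced residue mod $q$, $c$ is a reduced residue mod $r$, and

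$$br+cq\equiv k \pmod{qr}.$$

For each quadruple put $\kappa=12s(b,q)+12s(c,r)+3$, and define $\gamma_j$ by

$$\left(1-qr\kappa z+(q^2+r^2)z^2\right)^\alpha=\sum_{j\ge0}\gamma_jz^j .$$

For integers $0\le j<\alpha/2$ let

$$f_{\alpha,j}(k)=2\sum_{\mathcal T_k}\frac{\gamma_j}{(qr)^\alpha}.$$

If $\alpha>2$ is not an even integer, the series with the largest $j$ need not converge, and in that one coefficient we keep only the terms with $qr<k/2$. Every other series converges absolutely and uniformly in $k$, so its sum is bounded and is a uniform limit of periodic functions of $k$. Define $E_\alpha(k)$ by

$$M_\alpha(k)=\left(\frac k{12}\right)^\alpha\sum_{0\le j<\alpha/2}\frac{f_{\alpha,j}(k)}{k^j}+E_\alpha(k).$$

**Theorem 1.** *Let $\alpha\ge2$. As $k\to\infty$ through all integers,*

$$|E_\alpha(k)|\le k^{\alpha/2}\exp\left((\log2+o(1))\frac{\log k}{\log\log k}\right).$$

Remark. Lemma 3 gives

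$$f_{\alpha,0}(k)=2\frac{\zeta(\alpha)^2}{\zeta(2\alpha)}\sum_{ee'g\mid k}\frac{\mu(e)\mu(e')}{(ee')^\alpha g^{2\alpha-1}},$$

so $f_{2m,0}$ is the function $f_m$ of [3]. For $m\ge2$ the next term cannot be omitted. Indeed $\gamma_1=-2mqr\kappa$ and $s(b,q)$ is odd in $b$, so $f_{2m,1}$ has the nonzero mean value $-12m\,\zeta(2m-1)^2/\zeta(2m)^2$.

Throughout, $k$ is large, $L=\log k$, $S=S(h,k)=12s(h,k)$, and $J=\lceil\alpha/2\rceil$. Implied constants may depend on $\alpha$ and on other fixed exponents. We use Wigert's bound $d(n)\le2^{(1+o(1))\log n/\log\log n}$ for the divisor function. For $\sigma_{-\eta}(n)=\sum_{e\mid n}e^{-\eta}$ and $n\le k^3$, the Euler product gives

$$\sigma_{-1}(n)\le \frac n{\varphi(n)}\ll\log L,\qquad \sigma_{-\eta}(n)\le\exp\left(O(L^{1-\eta})\right)\quad(0<\eta<1).\tag{1}$$

For a reduced fraction $v=a/q\ne h/k$, put $\epsilon=hq-ak$, and call

$$X_v=\frac k{q\epsilon}$$

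the *weight* of $v$. We say that $v$ is a *spike* of $h$ if $|X_v|>2$. The integer nearest to $h/k$ is always a spike. Sums over $v$ run over the spikes of $h$, and sums over $\{v,w\}$ run over unordered pairs of distinct spikes.

**Lemma 1.** *Let $h/k=\langle0;u_1,\dots,u_\ell\rangle$. Every spike is a convergent, and the convergent $v=\langle0;u_1,\dots,u_{i-1}\rangle$ satisfies $u_i\le(-1)^{i-1}X_v\le u_i+2$. Moreover,*

$$S=\sum_{i=1}^\ell(-1)^{i-1}u_i+O(1)=\sum_vX_v+O(L).$$

*Proof.* The first assertion is Legendre's theorem. The second is the usual formula for the distance to a convergent. The first expression for $S$ is due to Barkan, Hickerson and Knuth (see [7]), and the second follows because $\ell\le3L$. ∎

**Lemma 2.** *The pairs $(h,a/q)$ with $1\le h\le k$, $(h,k)=(a,q)=1$ and $r=hq-ak>0$ correspond bijectively to the quadruples $(q,r,b,c)\in\mathcal T_k$, in such a way that*

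$$S(h,k)=\frac k{qr}\left(1-\frac{qr\kappa}k+\frac{q^2+r^2}{k^2}\right).$$

*Proof.* Choose $a',b$ with $a'q-ab=1$, and put $c=ka'-hb$. Then

$$\begin{pmatrix}a'&a\\ b&q\end{pmatrix}\begin{pmatrix}r\\ c\end{pmatrix}=\begin{pmatrix}h\\ k\end{pmatrix},$$

so $br+cq=k$, and $(h,k)=1$ is equivalent to $(c,r)=1$. Another choice of $a',b$ changes $(b,c)$ by a multiple of $(q,-r)$. Conversely, given a quadruple, take representatives with $br+cq=k$. Exactly one solution of $a'q-ab=1$ puts $h=a'r+ac$ in $[1,k]$. This gives the bijection.

Since $S(a,q)=-S(b,q)$, the formula is the three term relation

$$S(h,k)=S(a,q)-S(c,r)+\frac{k^2+q^2+r^2}{kqr}-3,$$

for which see Hall and Huxley [6], Girstmair [5], or the proof of Lemma 8 in [3]. It holds for all reduced fractions $h/k>a/q$, by induction on $q$. For $q=1$ it is the reciprocity law. For $q>1$, translate so that $0<a<q$, apply it to $-k/h$ and $-q/a$, which have the same $r$ and $c$, and use reciprocity twice. ∎

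The map $(h,v)\mapsto(k-h,1-v)$ changes the signs of $S$ and $X_v$. Through it we attach a quadruple to each spike of negative weight as well. Each quadruple with $qr<k/2$ then belongs to exactly two pairs $(h,v)$.

**Lemma 3.** *For $Z\ge1$, the number of quadruples with $qr\le Z$ is at most $Z(1+\log Z)\sum_{g\mid k,\ g\le Z}g^{-1}$. If $\psi(n)\ll n^{-\alpha}$, then*

$$\sum_{\mathcal T_k}\psi(qr)=\sum_{ee'g\mid k}\mu(e)\mu(e')\,g\sum_{n\ge1}2^{\omega(n)}\psi(ee'g^2n).$$

*Proof.* Without the coprimality conditions on $b$ and $c$, the congruence has $g=(q,r)$ solutions if $g\mid k$, and none otherwise. This gives the upper bound. For the identity, remove the coprimality conditions by Möbius inversion over $e\mid(b,q)$ and $e'\mid(c,r)$. This forces $ee'\mid k$, and we apply the same count to $q/e$, $r/e'$ and $k/(ee')$. ∎

As $\kappa\ll q+r$, we have $\gamma_j\ll(qr)^{2j}$. So when $\alpha-2j>1$, the series for $f_{\alpha,j}$ converges uniformly in $k$, and

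$$k^{\alpha-j}\sum_{\mathcal T_k,\ qr\ge k/2}\frac{|\gamma_j|}{(qr)^\alpha}\ll k^{j+1}L\log L.\tag{2}$$

Lemma 3 also gives

$${\sum_h}'\sum_v|X_v|^{\alpha/2}\ll k^{\alpha/2}L^3\qquad(\alpha\ge2).\tag{3}$$

Let $\Delta(n)$ be Hooley's function, taken here as the largest number of divisors of $n$ in an interval $[t,2t)$, with $\Delta(0)=0$. For positive integers we have $\Delta(mn)\le d(m)\Delta(n)$ and $d(n)\ll\Delta(n)\log2n$.

**Lemma 4.** *(Hooley [8], Nair–Tenenbaum [13]) Fix $\delta>0$. If $a,b$ are integers with $0<|a|,|b|\le k^3$, and $k^\delta\le x\le k^3$, then*

$$\sum_{n\le x}\Delta(|an+b|)\ll d((a,b))\,xL^{3/10}.\tag{4}$$

*If $1\le k'\le k$, $U,V,W\ge1$ and $k^\delta\le UVW\le k^2$, then*

$$\sum_{l\le U}\sum_{q\le V}\sum_{r\le W}\Delta(|lk'\pm qr|)\ll UVW\,L^{1/3}.\tag{5}$$

*Proof.* For (4) we may take $(a,b)=1$. Theorem 1 of [13], applied to one linear polynomial, states that for fixed $\delta'>0$ and $y\ge c_0(\delta')\max(|a|,|b|)^{\delta'}$,

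$$\sum_{y<n\le2y}\Delta(|an+b|)\ll y\prod_{p\le y,\ p\nmid a}\left(1-\frac1p\right)\sum_{n\le y}\frac{\Delta(n)}n .$$

Hooley proved that $\sum_{n\le y}\Delta(n)\ll y(\log y)^{4/\pi-1}$, and $4/\pi-1<3/10$. Together with (1), this handles $\sqrt x<n\le x$. The divisor bound handles the smaller $n$.

For (5), apply (4) to the variable with the longest range. If this is $l$, the divisor factor is at most $d((k',q))\,d((k',r))$. If it is $q$, the factor is $d((lk',r))$, and similarly for $r$. Since $\sum_{r\le W}d((n,r))\le W\sigma_{-1}(n)$, these factors cost $O(\log^2L)$ on average. ∎

The next lemma turns pairs of spikes into divisors. Minelli [12, Lemma 6.1] makes a reduction of the same kind, following Liehl, Heilbronn and Estermann.

**Lemma 5.** *Let $v=a_1/q_1$ and $w=a_2/q_2$ be distinct spikes of $h$, with $v$ the earlier convergent. Put $\epsilon_i=hq_i-a_ik$ and $g=(q_1,q_2,k)$. There are positive integers $l,q,r,x,y$ with*

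$$q_1=gq,\quad|\epsilon_1|=gy,\quad q_2=gx,\quad|\epsilon_2|=gr,\qquad xy=\frac{lk}g\pm qr,$$

*where $\pm$ is the sign of $X_vX_w$. With $Y=g^3lqr$, we have $Y\le k$ and*

$$\frac{lk}{2g}<xy<\frac{2lk}g,\qquad|X_vX_w|\asymp\frac kY,\qquad|X_v|\gg\frac xY,\qquad|X_w|\gg\frac yY.$$

*At most $2g$ triples $(h,v,w)$ give the same $g,l,q,r,x$ and sign.*

*Proof.* We have $q_2\epsilon_1-q_1\epsilon_2=k(a_2q_1-a_1q_2)\ne0$, with $q_1\le q_2$ and $|\epsilon_2|<|\epsilon_1|$. The number $g$ divides $\epsilon_1$, $\epsilon_2$ and $a_2q_1-a_1q_2$. Putting $gl=|a_2q_1-a_1q_2|$ gives the equation.

Since $g^2qr<q_1|\epsilon_1|<k/2$, the bounds for $xy$ follow. The other bounds come from $|X_v|=k/(g^2qy)$ and $|X_w|=k/(g^2xr)$. In particular $4<|X_vX_w|<2k/Y$.

Finally, once the sign of $\epsilon_1$ is chosen, the congruences $hq_i\equiv\epsilon_i\pmod k$ determine $h$ modulo $k/g$. ∎

For powers of two $A,B,Q_1,Q_2$, let $N(A,B;Q_1,Q_2)$ count the triples $(h,v,w)$ of Lemma 5 with

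$$A\le|X_v|<2A,\qquad B\le|X_w|<2B,\qquad Q_i\le q_i<2Q_i.$$

Each parameter takes $O(L)$ values, and the count vanishes unless $A,B\ge 2$ and $AB\le 2k$.

**Lemma 6.** *Fix $\delta>0$. Then*

$$N(A,B;Q_1,Q_2)\ll\frac k{AB}\times\begin{cases}L^{1/3}&\text{if }AB\le k^{1-\delta},\\ 2^{(1+2\delta)L/\log L}&\text{in all cases.}\end{cases}$$

*Proof.* For given $g$, the variables of Lemma 5 lie in the box

$$l\le\frac{4Q_2}{gAQ_1},\qquad q\le\frac{2Q_1}g,\qquad r\le\frac k{gBQ_2},$$

which has volume $8k/(g^3AB)$ and is empty if a side is less than 1. Given $l,q,r$ and the sign, there are at most $\Delta(lk/g\pm qr)$ choices of $x$. Each is counted at most $2g$ times.

If $AB\le k^{1-\delta}$, use (5) for $g\le k^{\delta/6}$, and the bound $\Delta\le k^{o(1)}$ for larger $g$. If $AB>k^{1-\delta}$, then $xy\ll k^{1+\delta}$, and we use Wigert's bound. In both cases it remains only to sum $g^{-2}$. ∎

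For $\alpha\ge2$ define

$$\Theta(x,y)=|x|^\alpha\sum_{j<J}\binom\alpha j\left(\frac yx\right)^j,\qquad\Phi(x,y)=|x+y|^\alpha-\Theta(x,y)-\Theta(y,x).$$

When $\alpha=2m$ we have simply $\Phi(x,y)=\binom{2m}m(xy)^m$. For a spike $v$, let

$$P_v=|X_v|^\alpha\sum_{j<J}\gamma_jk^{-j},$$

with the $\gamma_j$ of its quadruple. Let $A_1\ge A_2\ge A_3$ be the three largest values of $|X_v|$ among the spikes of $h$, a missing value being taken as 1.

**Lemma 7.** *Let $\alpha\ge2$. Then $\Phi(x,y)\ll|xy|^{\alpha/2}$, and for every $h$,*

$$|S|^\alpha-\sum_vP_v=\sum_{\{v,w\}}\Phi(X_v,X_w)+O\left(L^{\alpha+2}\mathcal E\right),\qquad\mathcal E=(A_1A_2)^{\alpha/2}\frac{A_3}{A_2}.$$

*Proof.* Put $\Psi(t)=|x+t|^\alpha-\Theta(x,t)$. Then $\Psi(0)=0$ and

$$\Psi'(t)\ll|x|^{\alpha/2}|t|^{\alpha/2-1}+|t|^{\alpha-1}.\tag{6}$$

For $|t|\le|x|/2$ this is Taylor's theorem, since $J\ge\alpha/2$. For larger $t$ it holds term by term. If $|y|\le|x|$, then (6) gives $\Psi(y)\ll|xy|^{\alpha/2}$, and each term of $\Theta(y,x)$ obeys the same bound. This proves the first assertion.

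Next we replace $P_v$ by $\Theta(X_v,S-X_v)$. By Lemma 2, $S/X_v=1+\xi+\xi'$, where

$$\xi=-\frac\kappa{|X_v|},\qquad\xi'=\frac{q^2+r^2}{k^2}\le\frac2{X_v^2}.$$

In particular $|\kappa|\le|S-X_v|+1$. Both quantities are $|X_v|^\alpha$ times a truncation of the power series of $(1+\xi+\xi')^\alpha$. The function $\Theta$ keeps the monomials $\xi^i\xi'^{\,i'}$ with $i+i'<J$, and $P_v$ keeps those with $i+2i'<J$. A monomial in the difference has $i\le J-2<\alpha/2-1$ and $i+2i'\ge\alpha/2$. So the difference is

$$\ll|X_v|^{\alpha/2}\left(1+|S-X_v|\right)^{\alpha/2-1}.$$

By Lemma 1, $S-X_v\ll LA_2$ for the largest spike and $S-X_v\ll LA_1$ for the others. Hence the difference is $O(L^\alpha\mathcal E)$.

Now let $x$ and $y$ be the weights of sizes $A_1$ and $A_2$. Then $S=x+y+z$ with $z\ll LA_3$. By (6) and the mean value theorem,

$$|S|^\alpha-\Theta(x,S-x)=\Psi(y+z)=\Psi(y)+O(L^\alpha\mathcal E).$$

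If there is only one spike, we take $y=0$ here and are finished. Otherwise,

$$\Theta(y,S-y)-\Theta(y,x)\ll\sum_{1\le j<J}A_2^{\alpha-j}(LA_1)^{j-1}LA_3\ll L^\alpha\mathcal E ,$$

and $\Psi(y)-\Theta(y,x)=\Phi(x,y)$. Each remaining $\Theta(X_v,S-X_v)$ and each remaining $\Phi(X_v,X_w)$ is $\ll L^\alpha(A_1A_3)^{\alpha/2}\le L^\alpha\mathcal E$. There are $O(L^2)$ of them. ∎

*Proof of Theorem 1.* By Lemma 2,

$${\sum_h}'\sum_vP_v=2\sum_{j<J}k^{\alpha-j}\sum_{\mathcal T_k,\ qr<k/2}\frac{\gamma_j}{(qr)^\alpha}.$$

The series that we have to complete are those with $j\le\alpha/2-1$. Hence (2) gives

$$12^\alpha E_\alpha(k)={\sum_h}'\left(|S|^\alpha-\sum_vP_v\right)+O\left(k^{\alpha/2}L^2\right).\tag{7}$$

By Lemma 7, and by (3) for the $h$ that have only one spike,

$$E_\alpha(k)\ll L^{\alpha+2}\left({\sum_h}'\sum_{\{v,w\}}|X_vX_w|^{\alpha/2}+k^{\alpha/2}L^3\right).$$

Split the double sum into $O(L^4)$ dyadic ranges. By Lemma 6, each contributes

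$$\ll k(AB)^{\alpha/2-1}2^{(1+2\delta)L/\log L}\ll k^{\alpha/2}2^{(1+2\delta)L/\log L}.$$

Since $\delta$ is arbitrary, the theorem follows. ∎

We next show that Theorem 1 cannot be improved. The first step is to isolate the contribution of the pairs.

**Lemma 8.** *For each $\alpha\ge2$ there is an $\eta>0$ such that*

$$12^\alpha E_\alpha(k)={\sum_h}'\sum_{\{v,w\}}\Phi(X_v,X_w)+O\left(k^{\alpha/2}\exp\left(O(L^{1-\eta})\right)\right).$$

*Proof.* If $\alpha=2$, then $P_v=X_v^2$ and $\Phi(x,y)=2xy$. Square the formula of Lemma 1, and use (3) and (7). The error is $O(kL^4)$.

If $\alpha>2$, take $\eta=\min(1/2,(\alpha-2)/4)$. By (7) and Lemma 7, it is enough to bound $\sum'_h\mathcal E$. The $h$ with one spike are covered by (3). For the others, apply Lemma 5 to the two largest spikes. The product of the partial quotients is at most $k$, so $A_3\ll k/(A_1A_2)\ll Y$. Also $A_2\gg\min(x,y)/Y$. Therefore

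$$\mathcal E\le(A_1A_2)^{\alpha/2}\left(\frac{A_3}{A_2}\right)^\eta\ll\frac{k^{\alpha/2}Y^{2\eta-\alpha/2}}{\min(x,y)^\eta}\le\frac{k^{\alpha/2}}{Y\min(x,y)^\eta}.$$

The sum of $\min(x,y)^{-\eta}$ over $xy=lk/g\pm qr$ is at most $\exp(O(L^{1-\eta}))$ by (1). The sum of $g/Y$ over $g,l,q,r$ is $O(L^3)$. ∎

**Lemma 9.** *If $xy<0$, then $(-1)^J\Phi(x,y)>0$.*

*Proof.* By symmetry and homogeneity we may take $(x,y)=(1,-t)$ with $0<t\le1$. Taylor's theorem gives, for some $0<t'<t$,

$$(-1)^J\Phi(1,-t)=\binom\alpha J(1-t')^{\alpha-J}t^J+\sum_{j<J}(-1)^{J-1-j}\binom\alpha jt^{\alpha-j}.$$

The first term is positive. The sum alternates, its terms increase in size with $j$, and its last term is positive. So it is positive too. ∎

**Theorem 2.** *For every $\alpha\ge2$,*

$$\limsup_{k\to\infty}\frac{\log\left(k^{-\alpha/2}|E_\alpha(k)|\right)}{\log k/\log\log k}=\log2.$$

*If $\alpha$ is an even integer and $k$ runs through the primes only, the upper limit is at least $\frac5{12}\log2$.*

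*Proof of Theorem 2.* Only the lower bounds remain to be proved. Let $\nu(k)$ count the factorizations $k-1=xy$ with $x,y\ge2$. Unless $\alpha$ is an even integer, we also require $1/2\le x/y\le2$.

For each such factorization, $h=y$ has the spikes $0/1$ and $1/x$, with weights $k/y$ and $-k/x$. This pair has $(-1)^J\Phi\gg k^{\alpha/2}$, by Lemma 9 and compactness, or by the formula for $\Phi$ when $\alpha$ is even. By Lemma 9, all other pairs with weights of opposite sign may be discarded.

We bound the pairs with weights of equal sign by Lemmas 5 and 7, putting $n=gqr$ and using $d(lk/g+qr)\le d(lk+n)$. Lemma 8 then gives, with a constant $c_1>0$,

$$(-1)^J\frac{E_\alpha(k)}{k^{\alpha/2}}\ge c_1\nu(k)-O(G(k))-\exp\left(O(L^{1-\eta})\right),\tag{8}$$

where

$$G(k)=\sum_{1\le l,n\le k}\frac{d_3(n)\,d(lk+n)}{ln}.$$

Suppose that $\Pi\le K^{1-\delta'}$ with $\delta'>0$ fixed. Let $\mathcal K$ be the set of $k\equiv1\pmod\Pi$ with $\Pi<k\le K$. For $k=1+\Pi t$ we have $lk+n=l\Pi t+(l+n)$, and $l+n$ is never zero. So (4), with $K$ in place of $k$, gives

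$$\sum_{k\in\mathcal K}G(k)\ll\frac K\Pi\log^2K\sum_{l,n\le K}\frac{d_3(n)\,d(l+n)}{ln}\ll\frac K\Pi(\log K)^{O(1)}.\tag{9}$$

In the last step we used $d_3(n)d(l+n)\le d_3(n)^2+d(l+n)^2$ and $\sum_{l+n=N}(ln)^{-1}\ll N^{-1}\log N$.

Now fix $\delta>0$, let $z\to\infty$, and take

$$\Pi=\prod_{p\le z}p,\qquad U=[\Pi^{1/2+\delta}],\qquad K=4U^2+1.$$

The logarithm of a random divisor of $\Pi$ has mean $\frac12\log\Pi$ and variance $\frac14\sum_{p\le z}\log^2p=o(\log^2\Pi)$. Thus at least half of the divisors $e$ of $\Pi$ are of size $\Pi^{1/2+o(1)}$.

For each such $e$, choose $x,y\in(U,2U]$ with $x/e$ a prime and $y$ a multiple of $\Pi/e$. There are $\gg K/(\Pi\log K)$ choices. Since $x/e>z$, we recover $e$ as $(x,\Pi)$, so no pair $(x,y)$ is repeated. Hence

$$\sum_{k\in\mathcal K}\nu(k)\gg\frac K\Pi\cdot\frac{d(\Pi)}{\log K},\qquad d(\Pi)=2^{(1+o(1))\log\Pi/\log\log\Pi}.$$

Average (8) over $\mathcal K$ and use (9). Some $k\in\mathcal K$ has $k^{-\alpha/2}|E_\alpha(k)|\gg d(\Pi)/\log K$. So the upper limit is at least $(\log2)/(1+2\delta)$, and the first assertion follows.

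For the primes, fix $0<\theta<5/12$. Alford, Granville and Pomerance [2, §2] show that for large $K$ there are $O_\theta(1)$ exceptional integers, all exceeding $\log K$, with the following property. If $\Pi\le K^\theta$ is divisible by none of them, then at least $\pi(K)/(2\varphi(\Pi))$ primes up to $K$ are $\equiv1\pmod\Pi$.

We get such a $\Pi$ by deleting $O_\theta(1)$ primes from the largest product $\prod_{p\le z}p$ not exceeding $K^\theta$. By (9), some prime $k\in\mathcal K$ has $G(k)\ll(\log K)^{O(1)}$. For even $\alpha$ this prime also has

$$\nu(k)\ge d(\Pi)-2=2^{(\theta+o(1))\log K/\log\log K}.$$

Now (8) completes the proof. ∎

It remains to treat $1<\alpha<2$. Here the error comes from the values of $S$ of size about $L$, so we need their distribution.

**Lemma 10.** *(El-Baz–Strömbergsson–Wu [4, Theorem 1.1]) For every real $z$, as $k\to\infty$, the proportion of reduced residues $h$ with $2\pi s(h,k)\le z\log k$ tends to $\frac12+\frac1\pi\arctan z$.*

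This is a recent preprint, and for $k$ not squarefree its proof relies on a further preprint cited there. We use it only in the last step of the proof of Theorem 3. The Cauchy law has no moment of order $\alpha$, so the work lies in controlling the tails with no loss at all.

**Lemma 11.** *For $x\ge2$, the number $N(x)$ of pairs $(h,v)$ with $|X_v|>x$ satisfies*

$$N(x)=\frac{12}{\pi^2}\frac{\varphi(k)L}x+O\left(\frac kx(\log L)^4\log x\right).$$

*Proof.* For $y\ge1$ it is classical that $\sum_{n<y}2^{\omega(n)}=6\pi^{-2}y\log y+O(y)$. So for all $0<y\le k$ this sum is $6\pi^{-2}yL+O(y\log(2k/y))$. Insert this in Lemma 3 with $y=k/(xee'g^2)$, and recall that each quadruple gives two pairs. For the main term use

$$\sum_{ee'g\mid k}\frac{\mu(e)\mu(e')}{ee'g}=\frac{\varphi(k)}k.$$

For the error use (1) and $\sum_{e\mid k}e^{-1}\log e\ll\log^2L$. ∎

We shall need an upper bound sieve. Apply the fundamental lemma [10, Lemma 6.3], with level $L$, to the primes $p\mid k$ below $L^{1/10}$. The other primes dividing $k$ have $\prod(1-1/p)\gg1$. We obtain weights $\lambda_e$, supported on the divisors $e\le L$ of $k$, with

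$$|\lambda_e|\le1,\qquad \mathbf 1_{(h,k)=1}\le\sum_{e\mid h}\lambda_e,\qquad\sum_e\frac{\lambda_e}e\ll\frac{\varphi(k)}k.\tag{10}$$

**Lemma 12.** *For fixed $1<\beta<2$,*

$${\sum_h}'\sum_{\substack{\{v,w\}\\ |X_v|,|X_w|>L}}|X_vX_w|^{\beta/2}\ll\varphi(k)L^\beta .$$

*Proof.* Put $C=10/(2-\beta)$. By Lemma 6 with $\delta=1/2$, the ranges with $AB>L^C$ contribute $O(k)$. It is therefore enough to prove that

$$\sum_{Q_1,Q_2}N(A,B;Q_1,Q_2)\ll\frac{\varphi(k)L^2}{AB}\qquad(AB\le L^C),\tag{11}$$

and then to sum over the powers of two $A,B\ge L/2$.

The spikes of $h$ correspond to the primitive vectors $\pm(q,\epsilon)$, with $0<|q\epsilon|<k/2$, of the lattice $\epsilon\equiv hq\pmod k$. Exchanging the coordinates replaces $h$ by its inverse mod $k$ and preserves the weights. Since $q_1q_2|\epsilon_1\epsilon_2|\le k^2$, we may assume that $Q_1Q_2\le k$, at the cost of exchanging $A$ and $B$.

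Put $D=\exp(L^{3/5})$. There are $O(L^{8/5})$ remaining choices of $Q_1\le Q_2$ with $Q_2\le DQ_1$ or $Q_1Q_2\ge k/D$. By Lemma 6 they contribute $O(kL^{29/15}/(AB))$, which is acceptable. So suppose that

$$Q_2>DQ_1,\qquad Q_1Q_2<k/D .$$

We show that then $N(A,B;Q_1,Q_2)\ll\varphi(k)/(AB)$.

Put $H_1=AQ_1$ and $H_2=BQ_2$. Each triple counted has $\|hq_i/k\|\le1/H_i$. It also has $(q_2,k)\le|\epsilon_2|\le k/H_2$, and we restrict $q_2$ accordingly. For even $H$, the indicator function of $\|t\|\le1/H$ is at most a constant times the nonnegative Fejér kernel

$$\frac1H\sum_{|m|<H/2}\left(1-\frac{2|m|}H\right)\exp(2\pi imt).$$

Insert two such kernels and the weights (10), and sum over all $h$ mod $k$. This gives

$$N(A,B;Q_1,Q_2)\ll\frac{\varphi(k)}{AB}+\frac k{ABQ_1Q_2}\sum_{e\mid k,\ e\le L}\frac{R_e}e ,$$

where $R_e$ counts the solutions $(m,n,q_1,q_2)$ of

$$mq_1+nq_2\equiv0\pmod{k/e},\qquad|m|<H_1/2,\quad|n|<H_2/2,\quad(m,n)\ne(0,0).$$

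It suffices to show that $R_e\ll Q_1Q_2/L$. We have $|mq_1|\le AQ_1^2<Ak/D^2<k/(2e)$, so $n\ne0$. By symmetry take $n>0$. Then

$$nq_2=\frac{lk}e-mq_1,\qquad0\le l\le\frac{2eBQ_2^2}k .$$

The solutions with $l=0$ number at most

$$\sum_{N\le AQ_1^2}d(N)^2\ll \frac{AL^3Q_1Q_2}D.$$

If $m=0$, then for each $q_2$ the number of $n$ is at most $e(q_2,k)H_2/k\le e\left((q_2,k)H_2/k\right)^{1/2}$. Since $H_2/k\le B/D$, these solutions number

$$\ll eQ_2\,\sigma_{-1/2}(k)\,(B/D)^{1/2}.$$

If $lm\ne0$, then $l\ge1$ forces $Q_2\ge k^{1/3}$. Given $l,m,q_1$, there are at most $\Delta(lk/e-mq_1)$ choices of $q_2$. Apply (5), enlarging the box if its volume is below $k^{1/4}$. These solutions number

$$\ll L^{1/3}\left(\frac{eABQ_1^2Q_2^2}k+k^{1/4}\right)\ll\frac{L^{C+2}Q_1Q_2}D .$$

In view of (1), all three counts are $O(Q_1Q_2/L)$. This proves (11). ∎

The next lemma controls the small partial quotients. Its case $p=2$ follows from the work of Aistleitner, Borda and Hauke [1], who also treat the two halves of the expansion separately.

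**Lemma 13.** *Let $S_0=\sum_{i:\,u_i\le L}(-1)^{i-1}u_i$. For every fixed $p\ge2$,*

$${\sum_h}'|S_0|^p\ll\varphi(k)L^p .$$

*Proof.* For irrational $x\in(0,1)$ put

$$Y_i=u_i(x)\mathbf 1_{u_i(x)\le L},\qquad S^*(x)=\max_{n\le3L}\Big|\sum_{i\le n}(-1)^{i-1}Y_i\Big|.$$

Under the Gauss measure, the partial quotients are stationary and $\psi$-mixing at an exponential rate [9], and so $\rho$-mixing at an exponential rate. For centred variables $\xi_i$ with this mixing rate, Shao's inequality [14, Theorem 1.1] states that

$$\mathbb E\max_{n\le N}\Big|\sum_{i\le n}\xi_i\Big|^p\ll\left(N\max_i\mathbb E\xi_i^2\right)^{p/2}+N\max_i\mathbb E|\xi_i|^p .$$

Take $\xi_i=(-1)^{i-1}(Y_i-\mathbb EY_i)$. We have $\mathbb EY_i^2\ll L$ and $\mathbb EY_i^p\ll L^{p-1}$, and the means cancel in pairs. Hence

$$\int_0^1S^*(x)^p\,dx\ll L^p.\tag{12}$$

The continuant of a block of partial quotients is the denominator of the continued fraction formed from it. The continuant of two adjoining blocks lies between the product of their continuants and twice that product.

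Cut from $u_1,\dots,u_\ell$ the longest initial block and the longest final block whose continuants are at most $\sqrt k/L$. These do not meet. By maximality, the middle block with its two end terms removed has continuant at most $L^2$. So the middle block has $O(\log L)$ terms, of which $O(1)$ exceed $\sqrt L$. It contributes $O(L)$ to $S_0$.

Suppose that the initial block contributes more than $t$ in absolute value. The numbers whose expansion begins with this block fill an interval $I$ of length at least $L^2/(2k)$, whose closure contains $h/k$, and on which $S^*>t$. By (10), the closure contains $O(\varphi(k)|I|)$ reduced fractions with denominator $k$. Any two such intervals are nested or have disjoint interiors. Summing over the maximal ones, we find that the number of these $h$ is

$$\ll\varphi(k)\operatorname{meas}\{x:S^*(x)>t\}.$$

Now (12) bounds the $p$th moment of the contribution of the initial block.

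The final block is treated in the same way. Indeed $\langle0;u_\ell,\dots,u_1\rangle=h^*/k$ with $hh^*\equiv\pm1\pmod k$, and the map $h\mapsto h^*$ is at most two-to-one. ∎

**Theorem 3.** *Let $1<\alpha<2$. As $k\to\infty$ through all integers,*

$$M_\alpha(k)=f_{\alpha,0}(k)\left(\frac k{12}\right)^\alpha+\left(\frac1{\cos(\pi\alpha/2)}+o(1)\right)\varphi(k)\left(\frac{\log k}{2\pi}\right)^\alpha .$$

*Proof of Theorem 3.* Fix $\beta$ with $\alpha<\beta<2$. Let $v_1$ be a spike with $|X_{v_1}|=A_1$. Let $W$ be the sum of $|X_w|$ over the spikes $w\ne v_1$ with $|X_w|>L$. By Lemma 1,

$$|S-X_{v_1}|\le Z,\qquad\text{where }Z=|S_0|+2L+W.$$

We claim that

$${\sum_h}'\left(ZA_1^{\beta-1}+Z^\beta\right)\ll\varphi(k)L^\beta.\tag{13}$$

Lemma 11 gives $\sum'_hA_1^\theta\ll\varphi(k)L^\theta$ for each fixed $0<\theta<1$. Hölder's inequality and Lemma 13, with $p$ so large that $(\beta-1)p/(p-1)<1$, then handle the part $|S_0|+2L$ of $Z$.

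For the part $W$, let the following sums run over the pairs in Lemma 12. Since $|X_w|\le A_1$ and $\beta<2$,

$$WA_1^{\beta-1}\le\sum|X_vX_w|^{\beta/2},\qquad W^\beta\le\left(2\sum|X_vX_w|\right)^{\beta/2}\le2\sum|X_vX_w|^{\beta/2}.$$

So Lemma 12 completes the proof of (13).

Fix $T\ge1$, and put $H=TL$ and $F(x)=|x|^\alpha-\min(|x|,H)^\alpha$. The difference $F(S)-F(X_{v_1})$ is $O(Z(A_1+Z)^{\alpha-1})$, and it vanishes unless $A_1+Z>H$. Also $\sum_{w\ne v_1}F(X_w)\le H^{\alpha-\beta}W^\beta$. Hence

$$F(S)-\sum_vF(X_v)\ll H^{\alpha-\beta}\left(ZA_1^{\beta-1}+Z^\beta\right).$$

Sum this over $h$ and use (13). By Lemma 2 and (2),

$${\sum_h}'\sum_v|X_v|^\alpha=f_{\alpha,0}(k)k^\alpha+O(kL\log L).$$

We obtain

$$12^\alpha E_\alpha(k)={\sum_h}'\min(|S|,H)^\alpha-{\sum_h}'\sum_v\min(|X_v|,H)^\alpha+\left(O(T^{\alpha-\beta})+o(1)\right)\varphi(k)L^\alpha,$$

where the implied constant does not depend on $T$.

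By Lemma 11, the double sum is

$$2^\alpha N(2)+\alpha\int_2^Hx^{\alpha-1}N(x)\,dx=\left(\frac{12\alpha}{\pi^2}\int_0^Tx^{\alpha-2}\,dx+o(1)\right)\varphi(k)L^\alpha .$$

Taking $T=1$ already gives $E_\alpha(k)\ll\varphi(k)L^\alpha$, without Lemma 10.

By Lemma 10, the proportion of $h$ with $|S|>xL$ tends to $\frac2\pi\arctan(c/x)$, where $c=6/\pi$. By dominated convergence,

$$\frac{12^\alpha E_\alpha(k)}{\varphi(k)L^\alpha}=\frac{2\alpha}\pi\int_0^Tx^{\alpha-1}\left(\arctan\frac cx-\frac cx\right)dx+O(T^{\alpha-\beta})+o(1).$$

Let $k\to\infty$ and then $T\to\infty$. After an integration by parts, the limit is

$$-\frac{2c^\alpha}\pi\int_0^\infty\frac{t^{\alpha-2}}{1+t^2}\,dt=\frac{c^\alpha}{\cos(\pi\alpha/2)}.$$

Since $c/12=1/(2\pi)$, this proves the theorem. ∎

One question is left open. For prime $k$ and even $\alpha$, we have shown only that the upper limit in Theorem 2 lies between $\frac5{12}\log2$ and $\log2$. Its exact value appears to depend on how many divisors a shifted prime can have.
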